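\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\varep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp $L^p$ Ranges in Homogenization of Systems of Maxwell's Type
in Convex and Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponents $p$ for which systems of Maxwell's type with rapidly oscillating
periodic coefficients admit uniform $L^p$ estimates in all convex domains, and in all Lipschitz
domains, of $\br^3$. If the leading coefficient is symmetric, the ranges are $1<p\le\infty$ and
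$\frac32\le p\le 3$, respectively. Without symmetry they are $\frac32\le p\le3$ and $p=2$.
In $C^{1,\mathrm{Dini}}$ domains the estimates hold for $1<p\le \infty$ without symmetry.
No topological condition is imposed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\br^3$ be a bounded Lipschitz domain with outward normal $n$. For $\mu>0$ let
$\cM_\mu$ be the set of real $3\times3$ matrices $a$ such that
\[
a\xi\cdot\xi\ge\mu|\xi|^2,\qquad |a\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi\in\br^3 .
\]
Let $A,B:\br^3\to\cM_\mu$ be $\mathbb Z^3$-periodic, and write $A^\varep(x)=A(x/\varep)$. We study
\begin{equation}\label{BVP}
\left\{\begin{aligned}
\nabla\times(A^\varep\nabla\times u_\varep)+B^\varep u_\varep&=F+\nabla\times G&&\text{in }\Omega,\\
n\times u_\varep&=n\times f&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
Let $V^p(\Omega)$ be the space of fields with
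$\|u\|_{V^p}=\|u\|_{L^p}+\|\nabla\times u\|_{L^p}<\infty$. For $p<\infty$ the closure
$V^p_0(\Omega)$ of $C_c^\infty(\Omega)$ consists of the fields whose extension by zero lies in
$V^p(\br^3)$. The boundary condition means that $u_\varep-f\in V_0^p(\Omega)$. We ask when
\begin{equation}\label{Lp}
\|u_\varep\|_{V^p(\Omega)}\le C\big\{\|F\|_{L^p(\Omega)}+\|G\|_{L^p(\Omega)}+\|f\|_{V^p(\Omega)}\big\}
\end{equation}
holds with $C$ independent of $\varep>0$.

Shen and Song \cite{SS} proved \eqref{Lp} for $1<p<\infty$ when $A,B$ are H\"older continuous and
$\Omega$ is a simply connected $C^{1,\alpha}$ domain with connected boundary. For symmetric $A$ and
H\"older data they also obtained an $L^\infty$ estimate. We extend both results to nonsmooth
domains. There the answer depends on the antisymmetric part of $A$.

We say that a matrix $a$ has \emph{angle at most $\Theta$} if
$|\arg(a\zeta\cdot\bar\zeta)|\le\Theta$ for all $\zeta\in\mathbb C^3\setminus\{0\}$. Every
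$a\in\cM_\mu$ has angle at most $\arccos\mu^2<\pi/2$, and angle $0$ means symmetry.
A \emph{Dini modulus} is a positive nondecreasing function $\varpi$ on $(0,\infty)$ with
$\int_0^1\varpi(t)\,dt/t<\infty$. We put
$\|g\|_\varpi=\sup|g|+\sup_{x\ne y}|g(x)-g(y)|/\varpi(|x-y|)$.
Finally, $\Omega$ is \emph{of class} $\mathrm{Conv}+C^1$ if near each boundary point it is, after a
rotation, the region above the graph of $\phi_1+\phi_2$, where $\phi_1$ is convex and Lipschitz on
$\br^2$ and $\phi_2\in C^1_c(\br^2)$. If $\nabla\phi_2$ is Dini continuous we write
$\mathrm{Conv}+C^{1,\mathrm{Dini}}$. Both classes contain all bounded convex domains.

\begin{thm}\label{thm-A}
Let $A,B$ be periodic VMO functions with values in $\cM_\mu$. Let $1<p<\infty$ and $p'=p/(p-1)$.
Assume one of the following:
\begin{itemize}
\item[(a)] $\Omega$ is $C^1$;
\item[(b)] $\Omega$ is of class $\mathrm{Conv}+C^1$ and $A$ is symmetric;
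\item[(c)] $\Omega$ is of class $\mathrm{Conv}+C^1$ and $\max(p,p')<3+\tau$;
\item[(d)] $\Omega$ is Lipschitz, $A$ has angle at most $\Theta<\frac\pi2$, and
$\max(p,p')<3-\frac{2\Theta}{\pi}+\tau$.
\end{itemize}
Here $\tau>0$ depends only on $\mu$, $\Omega$ and, in (d), $\Theta$. Then for $F,G\in L^p(\Omega)$
and $f\in V^p(\Omega)$, problem \eqref{BVP} has a unique solution in $V^p(\Omega)$, and \eqref{Lp}
holds with $C$ independent of $\varep$.
\end{thm}

\begin{thm}\label{thm-B}
Let $A,B$ be periodic with values in $\cM_\mu$, and let $\|A\|_\varpi+\|B\|_\varpi<\infty$ for a
Dini modulus $\varpi$. Assume that either
\begin{itemize}
\item[(a)] $\Omega$ is $C^{1,\mathrm{Dini}}$, or
\item[(b)] $\Omega$ is of class $\mathrm{Conv}+C^{1,\mathrm{Dini}}$ and $A$ is symmetric.
\end{itemize}
Then the solution of \eqref{BVP} in $V^2(\Omega)$ satisfies, with $C$ independent of $\varep$,
\begin{equation}\label{Linf}
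\|u_\varep\|_{V^\infty(\Omega)}\le
C\big\{\|F\|_\varpi+\|G\|_\varpi+\|f\|_\varpi+\|\nabla\times f\|_\varpi\big\}.
\end{equation}
\end{thm}

The next theorem shows that these results are sharp. In it $\varep=1$ and $f=0$. We say that
\eqref{Lp} \emph{fails} if no constant works for the $V_0^2$ solutions with
$F,G\in C_c^\infty(\Omega)$.

\begin{thm}\label{thm-C}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] If $\max(p,p')>3$, then \eqref{Lp} fails in some bounded convex domain, with $A$
constant and $B=I$.
\item[(b)] If $p\ne2$, then \eqref{Lp} fails in some bounded Lipschitz domain, with $A$ constant
and $B=I$.
\item[(c)] Let $A,B$ be any Dini continuous coefficients such that $A(y_0)$ is not symmetric for
some $y_0$. Then there are a bounded convex domain and Dini continuous $F,G$ for which
$\nabla\times u_1\notin L^\infty(\Omega)$. If $A,B$ are H\"older continuous, so are $F,G$.
\end{itemize}
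\end{thm}

For $A=B=I$ it is classical that \eqref{Lp} can fail in Lipschitz domains when $\max(p,p')>3$
(see Remark \ref{rem-classical}). Hence the finite exponents for which \eqref{Lp} holds for all
domains and all coefficients in a given class are exactly the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc}
 & $A$ symmetric & $A$ arbitrary\\ \hline
$C^1$ domains & $1<p<\infty$ & $1<p<\infty$\\
convex domains & $1<p<\infty$ & $\frac32\le p\le3$\\
Lipschitz domains & $\frac32\le p\le3$ & $p=2$
\end{tabular}
\end{center}
Moreover, for given Dini coefficients, the $L^\infty$ estimate for Dini data holds in all convex
domains if and only if $A$ is symmetric. We do not determine the best exponent for a fixed angle
$0<\Theta<\pi/2$.

For the equation $\dv(A^\varep\nabla w)=0$ in $C^{1,\alpha}$ domains, uniform Lipschitz estimates
are due to Avellaneda and Lin \cite{AL} for the Dirichlet condition and to Kenig, Lin and Shen
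\cite{KLS} for the Neumann condition. Armstrong and Shen \cite{AS} removed the symmetry assumption
from \cite{KLS}, and their result removes it from \cite{SS} as well. Uniform $W^{1,p}$ estimates
with VMO coefficients, in $C^1$ domains and (for symmetric coefficients) in Lipschitz domains, can
be found in \cite{Shen08,Shen-book}. For the range $[\frac32,3]$ without oscillation see
\cite{JK,FMM,Geng}, and \cite{Mitrea} for Maxwell's equations. Gradient bounds for the Neumann
Laplacian in convex domains were proved in \cite{Mazya,GS,BL}. Shen and Zhuge
\cite[Remark 4.14]{SZ} note that these lead to large-scale $W^{1,p}$ estimates for $p<\infty$.
Thus Theorems \ref{thm-A}(a),(b), \ref{thm-B}(a) and the case $\Theta=0$ of \ref{thm-A}(d) have
close scalar precedents. To our knowledge the $L^\infty$ estimate in convex domains, the
nonsymmetric ranges in Theorem \ref{thm-A}(c),(d), and Theorem \ref{thm-C} are new even for the
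scalar Neumann problem.

Our arguments are local, which is why the topology of $\Omega$ plays no role. After some
preliminaries in Section 2, we show in Section 3 that in any Lipschitz domain, estimates for
constant coefficients pass to periodic coefficients. Following Armstrong and Smart \cite{ASm} and
\cite{AS}, we approximate by homogenized solutions at every scale. The usual decay of excess is not
available in convex domains. We sum the differences of consecutive approximations instead, as in
Wang's proof of the Schauder estimates \cite{Wang}. Section 4 treats constant coefficients. It uses
a fractional form of Savar\'e's translation method \cite{Savare} and, in convex domains, the
Monge--Amp\`ere measure of the boundary. Theorems \ref{thm-A} and \ref{thm-B} are deduced in
Section 5. The counterexamples occupy Section 6.

\section{Some preliminaries}

To treat $u_\varep$ and $\nabla\times u_\varep$ together, we regard vector fields as forms of degree
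$m=1$ or $m=2$. The exterior derivative $d$ is the gradient, curl and divergence in degrees
$0,1,2$, and $d^*$ is its formal adjoint.

Throughout, $D=\{x_3>\phi(x')\}$ with $\|\nabla\phi\|_\infty\le M$, in orthonormal coordinates that
need not be aligned with the period lattice. In Sections 2 and 3 we also allow $D=\br^3$. We put
$\delta(x)=\operatorname{dist}(x,\partial D)$, and extend fields given on $D$ by zero. Open balls
are denoted by $Q$ or $Q(x,r)$, concentric dilates by $\lambda Q$, and
$\|w\|_{q,Q}=(\avg_Q|w|^q)^{1/q}$, where $\avg$ is the mean value.

For measurable $a$ with values in $\cM_\mu$ we consider $L^2$ solutions of the div-curl system
\begin{equation}\label{dc}
d\big(1_D(\omega-g)\big)=0\ \text{ in }Q,\qquad d^*(a\omega-h)=0\ \text{ in }Q\cap D .
\end{equation}
The first equation includes the boundary condition $n\times(\omega-g)=0$ if $m=1$, and
$n\cdot(\omega-g)=0$ if $m=2$. If $g=h=0$ we call $\omega$ \emph{$a$-harmonic} in $Q$.

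\begin{lemma}\label{lem-pot}
There is $c_0=c_0(M)\in(0,\frac14)$ with the following property. Let $Q$ have radius $r$ and let
$\omega\in L^q(Q\cap D)$, $1<q<\infty$. If $d(1_D\omega)=0$ in $Q$, then $1_D\omega=dv$ in $c_0Q$,
where $v=0$ outside $D$. If $d^*\omega=0$ in $Q\cap D$, then $\omega=d^*v$ in $c_0Q\cap D$. In both
cases $v$ does not depend on $q$, and
\[
r^{-1}\|v\|_{L^q(c_0Q)}+\|\nabla v\|_{L^q(c_0Q)}\le C\|\omega\|_{L^q(Q\cap D)}.
\]
\end{lemma}

\begin{proof}
Let $r=1$ and $Q_\pm=c_0Q\pm e_3/2$. Let $R_\pm$ be the regularized Poincar\'e operator with
vertices in $Q_\pm$. By \cite[Section 3]{CM} it is a pseudodifferential operator of order $-1$, it
satisfies $dR_\pm+R_\pm d=I$ in degrees $1$ and $2$, and $R_\pm\omega(x)$ depends only on the values
of $\omega$ in the convex hull of $\{x\}\cup Q_\pm$. If $c_0$ is small, the hull with $Q_+$ lies in
$Q\cap D$ for $x\in c_0Q\cap D$, and the hull with $Q_-$ lies in $Q\setminus D$ for
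$x\in c_0Q\setminus D$. Take $v=R_-\omega$ in the first case. In the second, conjugate $R_+$ by the
Hodge star.
\end{proof}

For open $O\subset D$ let $Z(O)$ be the closure of $dC_c^\infty(O)$ in $L^2(O)$. By the
Lax--Milgram theorem, for $g,h\in L^2(O)$ there is a unique $e\in L^2(O)$ with
\begin{equation}\label{LM}
e-g\in Z(O),\quad ae-h\perp Z(O);\qquad\text{and}\quad
\|e\|_{L^2}\le C(\|g\|_{L^2}+\|h\|_{L^2}).
\end{equation}
If $O=Q\cap D$, then $e$ solves \eqref{dc}. We write $Z=Z(D)$. For $v\in H^1(\br^3)$ we have
$d^*v\perp Z$, and $dv\in Z$ if $v$ vanishes outside $D$.

\begin{lemma}\label{lem-Meyers}
There is $q_0=q_0(\mu,M)\in(2,6)$ such that solutions of \eqref{dc} satisfy
\[
\|\omega\|_{q_0,Q/2}\le C\{\|\omega\|_{2,Q}+\|g\|_{q_0,Q}+\|h\|_{q_0,Q}\}.
\]
\end{lemma}

\begin{proof}
We may assume $g=0$. Write $\omega=dv$ by Lemma \ref{lem-pot}, and test the second equation with
$\psi^2v$, where $\psi$ is a cutoff function in $c_0Q$. Since
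$\|v\|_{3,c_0Q}\le Cr\|\omega\|_{3/2,Q}$, we get
$\|\omega\|_{2,c_0Q/2}\le C\{\|\omega\|_{3/2,Q}+\|h\|_{2,Q}\}$. The same holds for all smaller
balls, so Gehring's lemma applies.
\end{proof}

\begin{lemma}\label{lem-loc}
Let $Q$ have radius $1$, and fix $\psi\in C_c^\infty(c_0Q)$ with $\psi=1$ on $c_0Q/2$. Let $\omega$
solve \eqref{dc} with $g=\xi$ constant and $h=0$. Then there are $g_0,h_0\in H^1(\br^3)$, equal to
$\xi$ and $0$ on $c_0Q/2$, such that
\[
\psi\omega-g_0\in Z,\qquad a\psi\omega-h_0\perp Z,\qquad
\|g_0\|_{H^1}+\|h_0\|_{H^1}\le C(\|\omega\|_{2,Q}+|\xi|).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-pot}, $\omega-\xi=dv$ and $a\omega=d^*w$. Take $g_0=\psi\xi-d\psi\wedge v$ and
$h_0=\psi d^*w-d^*(\psi w)$. The latter contains no derivative of $w$.
\end{proof}

\section{Uniform estimates for div-curl systems with periodic coefficients}

Fix $D$ and $m$. We say that a constant matrix $b$ has \emph{property $R_q$} if every $b$-harmonic
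field in a ball $Q$ of radius at most $1$ satisfies
\begin{equation}\label{Rq}
\|\omega\|_{q,Q/2}\le C\|\omega\|_{2,Q}.
\end{equation}
By covering, it suffices here and in similar estimates to have $cQ$ on the left, for some fixed
$c>0$. If $D=\br^3$, every $b\in\cM_\mu$ has $R_\infty$, by interior regularity.

Let $a$ be periodic with values in $\cM_\mu$. For $\xi\in\br^3$ the Lax--Milgram theorem on the
torus gives a unique periodic field $\Xi\xi$ with mean $\xi$ such that $d(\Xi\xi)=0$ and
$d^*(a\Xi\xi)=0$. The homogenized matrix is $\hat a=\avg(a\Xi)$. We have
$\hat a\zeta\cdot\bar\zeta=\avg(a\Xi\zeta\cdot\overline{\Xi\zeta})$. Hence $\hat a\in\cM_{\mu^3}$,
and $\hat a$ has angle at most $\Theta$ if $a$ does.

\begin{thm}\label{thm-p}
Let $2<p<q\le\infty$ and $a\in\mathrm{VMO}$. Suppose that $\hat a$ and all averages of $a$ over
balls have $R_q$ with a common constant. Let $\omega$ solve \eqref{dc}, with coefficient $a^\varep$,
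in a ball $Q$ of radius $r\le1$. Then, with $C$ independent of $\varep$ and $Q$,
\begin{equation}\label{loc-p}
\|\omega\|_{p,Q/2}\le C\{\|\omega\|_{2,Q}+\|g\|_{p,Q}+\|h\|_{p,Q}\}.
\end{equation}
\end{thm}

\begin{thm}\label{thm-inf}
Let $\|a\|_\varpi<\infty$. Suppose that $\hat a$ and all values of $a$ have $R_\infty$ with a common
constant. Then for $\omega$ as above, with $C$ independent of $\varep$ and $Q$,
\begin{equation}\label{loc-inf}
\|\omega\|_{\infty,Q/2}\le C\{\|\omega\|_{2,Q}+\|g\|_\varpi+\|h\|_\varpi\}.
\end{equation}
\end{thm}

The proofs will show that for $\varep=1$ neither periodicity nor the hypothesis on $\hat a$ is
needed.

For $t>0$ put $\omega_t(x)=\|\omega\|_{2,Q(x,t)}$. For $t=0$ we interpret $\omega_t$ as $|\omega|$.

\begin{lemma}\label{lem-real}
Given $2<p<q<\infty$, $0<\lambda<1$ and $K\ge1$, there are $\eta,C>0$ with the following property.
Let $t\ge0$, and let $\omega\in L^2$ and $H\in L^p$ vanish outside a ball $Q_0$. Suppose that for
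each ball $Q\subset Q_0$ of radius greater than $t$ there is $W$ with
\[
\|W\|_{q,\lambda Q}\le K(\|\omega\|_{2,Q}+\|H\|_{2,Q}),\qquad
\|\omega-W\|_{2,\lambda Q}\le\eta\|\omega\|_{2,Q}+K\|H\|_{2,Q}.
\]
Then $\|\omega_t\|_{p,Q_0/4}\le C(\|\omega\|_{2,Q_0}+\|H\|_{p,Q_0})$.
\end{lemma}

\begin{proof}
For $t=0$ and $\lambda=\frac12$ this is Shen's real-variable theorem \cite[Section 4.2]{Shen-book},
which goes back to \cite{CP}. For other $\lambda$, cover $Q/2$ by boundedly many balls
$\lambda Q_i$ with $Q_i\subset Q$, and define $W$ piecewise.

For $t>0$ we apply this case to $\omega_t$ and $H_t$, with $\lambda/2$ in place of $\lambda$. If $Q$
has radius $r>4t/\lambda$, use $W_t$. Indeed $|\omega_t-W_t|\le(\omega-W)_t$, and by Fubini's
theorem $\|\omega\|_{2,Q}\le C\|\omega_t\|_{2,Q}$, and likewise for $H$. If $r\le4t/\lambda$, use
$\omega_t$ itself. For $x\in Q/2$ and $y\in Q(x,t)$ we then have $|Q\cap Q(y,t)|\ge c|Q|$, and
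therefore $\omega_t(x)\le C\|\omega_t\|_{2,Q}$.
\end{proof}

\begin{lemma}\label{lem-small}
For each $L\ge1$, estimate \eqref{loc-p} holds when $r\le L\varep$, with $C$ depending on $L$.
\end{lemma}

\begin{proof}
We may assume $q<\infty$. Put $H=|g|+|h|$. On a subball $Q'$, \eqref{LM} gives an
$a^\varep$-harmonic $\omega'$ with
\begin{equation}\label{split}
\|\omega-\omega'\|_{2,Q'}\le C\|H\|_{2,Q'}.
\end{equation}
Let $b=\avg_{Q'}a^\varep$. Apply \eqref{LM} on $D\cap Q'/2$ with coefficient $b$ and data $0$,
$(b-a^\varep)\omega'$. By Lemma \ref{lem-Meyers} we obtain a $b$-harmonic $W$ in $Q'/2$ with
\[
\|\omega'-W\|_{2,Q'/2}\le C\|a^\varep-b\|_{s,Q'}\|\omega'\|_{2,Q'},\qquad
\tfrac1s+\tfrac1{q_0}=\tfrac12 .
\]
Since $a$ is bounded and in VMO, $\|a^\varep-b\|_{s,Q'}$ is small when $r/\varep$ is small. In that
case Lemma \ref{lem-real} with $t=0$ gives \eqref{loc-p}. The case $r\le L\varep$ follows by
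covering.
\end{proof}

Taking $D=\br^3$ we see that $\Xi\in L^s_{\rm loc}$ for all $s<\infty$. By the Calder\'on--Zygmund
estimate on the torus,
\begin{equation}\label{corr}
\Xi\xi=\xi+d(X\xi),\qquad a\Xi\xi=\hat a\xi+d^*(Y\xi),
\end{equation}
where $X,Y$ are periodic and belong to $W^{1,s}_{\rm loc}$ for all $s<\infty$. In particular they
are bounded. Let $S_\varep w(x)$ be the mean of $w$ over the period cell $x+\varep[0,1]^3$.

\begin{lemma}\label{lem-approx}
Let $a\in\mathrm{VMO}$ and $\lambda=c_0/4$. There are $c,\sigma>0$ with the following property.
Let $Q$ have radius $r\ge\varep/c$, and let $\omega$ solve \eqref{dc} with coefficient $a^\varep$,
$g=\xi$ constant and $h=0$. Put $N=\|\omega\|_{2,Q}+|\xi|$. Then there is $\hat\omega$ such that
$\hat\omega-\xi$ is $\hat a$-harmonic in $\lambda Q$, $\|\hat\omega\|_{2,\lambda Q}\le CN$, and
\[
\|\omega-\Xi^\varep\hat\omega\|_{2,\lambda Q}+\|S_\varep\omega-\hat\omega\|_{2,\lambda Q}
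\le C(\varep/r)^\sigma N .
\]
\end{lemma}

\begin{proof}
By scaling let $r=N=1$. Take $\psi,g_0,h_0$ from Lemma \ref{lem-loc}, and define
$\hat\omega\in L^2(D)$ by $\hat\omega-g_0\in Z$, $\hat a\hat\omega-h_0\perp Z$. The first two
assertions follow. Let $t=\sqrt\varep$. Apply Lemma \ref{lem-Meyers} and H\"older's inequality on
unit balls of bounded overlap, and sum the squares. For some $\sigma\in(0,\frac12)$ we obtain
\begin{equation}\label{layer0}
\|(1+|\Xi^\varep|)\hat\omega\|_{L^2(\{\delta<2t\})}\le Ct^{2\sigma}.
\end{equation}
Let $w=\eta\hat\omega$, where $0\le\eta\le1$, $\eta=0$ for $\delta<t$, $\eta=1$ for $\delta>2t$, and
$|\nabla\eta|\le C/t$. The symbol of $(d,d^*\hat a)$ is injective, so Plancherel's theorem gives
\[
\|\nabla w\|_{L^2}\le C\{\|dw\|_{L^2}+\|d^*(\hat aw)\|_{L^2}\}\le C/t.
\]
By \eqref{corr},
\[
\Xi^\varep w=w+d(\varep X^\varep w)+O(\varep|\nabla w|),\qquad
a^\varep\Xi^\varep w=\hat aw+d^*(\varep Y^\varep w)+O(\varep|\nabla w|).
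\]
Thus $e=\psi\omega-\Xi^\varep w$ solves \eqref{LM} in $D$, with coefficient $a^\varep$ and data
bounded by $C(|\hat\omega-w|+\varep|\nabla w|)$. Hence $\|e\|_{L^2}\le C\varep^\sigma$. Since $\Xi$
has mean $I$,
\[
|S_\varep(\Xi^\varep w)(x)-w(x)|^2\le C\,S_\varep\big(|w-w(x)|^2\big)(x).
\]
Therefore $\|S_\varep(\Xi^\varep w)-w\|_{L^2}\le C\varep\|\nabla w\|_{L^2}\le C\sqrt\varep$. On
$\lambda Q$ we have $\psi\omega=\omega$ and $S_\varep(\psi\omega)=S_\varep\omega$. These bounds and
\eqref{layer0} complete the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-p}]
Fix $q_1\in(p,q)$ and let $t=L\varep$. On a subball $Q'$ of radius greater than $t$, apply Lemma
\ref{lem-approx} to the field $\omega'$ in \eqref{split}, and put $W=\Xi^\varep\hat\omega$. By
$R_q$ and H\"older's inequality, $\|W\|_{q_1,\lambda Q'/2}\le C\|\omega'\|_{2,Q'}$. Also
$\|\omega'-W\|_{2,\lambda Q'}\le CL^{-\sigma}\|\omega'\|_{2,Q'}$. Both constants are independent of
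$L$. Fix $L$ so large that Lemma \ref{lem-real} applies. It bounds $\|\omega_t\|_{p,Q/4}$ by the
right side of \eqref{loc-p}. By Lemma \ref{lem-small} we may assume $r>8t$, and for $x\in Q/4$,
\[
\|\omega\|_{p,Q(x,t/2)}\le C\{\omega_t(x)+\|H\|_{p,Q(x,t)}\}.
\]
Integrating the $p$-th power over $x\in Q/4$ gives the estimate on $Q/8$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-inf}]
Fix $x\in D\cap Q/2$ and put $\xi=g(x)$. We may assume $h(x)=0$. For $r_0\le r/2$ let
\[
r_j=\lambda^jr_0,\qquad Q_j=Q(x,r_j),\qquad N_j=\|\omega\|_{2,Q_j}+\|g\|_\varpi+\|h\|_\varpi .
\]
Suppose that for $0\le j\le J$ there are fields $v_j$ such that $v_j-\xi$ is $b$-harmonic in
$Q_{j+1}$, $\|v_0\|_{2,Q_1}\le CN_0$, and
\begin{equation}\label{iter}
\|\omega-Pv_j\|_{2,Q_{j+1}}+\|W-v_j\|_{2,Q_{j+1}}\le\eta_jN_j,\qquad\sum\eta_j\le C .
\end{equation}
Here the field $W$, the bounded matrix function $P$ and the constant matrix $b$ do not depend on
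$j$, and $b$ has $R_\infty$. Then $v_i-v_{i-1}$ is $b$-harmonic in $Q_{i+1}$, so
\[
\|v_i-v_{i-1}\|_{\infty,Q_{i+2}}\le C(\eta_iN_i+\eta_{i-1}N_{i-1}).
\]
Also $\|v_0\|_{\infty,Q_2}\le CN_0$. Summing over $i\le j$ and using \eqref{iter} again, we find
\[
N_{j+2}\le CN_0+C\sum_{i\le j}\eta_iN_i .
\]
The discrete Gronwall inequality gives $N_j\le CN_0$ for $j\le J+2$.

First let $r_0\le L\varep$. Take $b=a^\varep(x)$, $P=I$, $W=\omega$ and $v_j=\omega-e_j$, where
$e_j$ solves \eqref{LM} on $Q_j\cap D$ with coefficient $b$ and data $g-\xi$,
$h+(b-a^\varep)\omega$. Then \eqref{iter} holds for all $j$ with
$\eta_j=C\varpi(r_j)+C\varpi(r_j/\varep)$. Hence $|\omega(x)|\le C_LN_0$ if $x$ is a Lebesgue
point. This proves the theorem for $r\le2L\varep$. With $D=\br^3$ it also shows that $\Xi$ is
bounded.

Now let $r_0=r/2\ge\varep/c$, and let $J$ be the last index with $r_J\ge\varep/c$. Let $e_j$ solve
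\eqref{LM} on $Q_j\cap D$ with coefficient $a^\varep$ and data $g-\xi$, $h$. Let $v_j$ be the field
given by Lemma \ref{lem-approx} for $\omega-e_j$. Then \eqref{iter} holds with $b=\hat a$,
$P=\Xi^\varep$, $W=S_\varep\omega$ and $\eta_j=C\varpi(r_j)+C(\varep/r_j)^\sigma$. Thus
$N_J\le CN_0$. We finish by applying the first case, starting from the radius $r_J$.
\end{proof}

\section{Estimates for constant coefficients}

\begin{thm}\label{thm-const}
Let $b\in\cM_\mu$. If $m=2$, let $b$ have angle at most $\Theta<\pi/2$. If $m=1$, put $\Theta=0$
whatever the angle of $b$. Then $b$ has property $R_q$ in the following cases:
\begin{itemize}
\item[(i)] $q=\infty$, if $D$ is a half-space, or if $\phi$ is convex and $\Theta=0$;
\item[(ii)] $q=3-2\Theta/\pi+\tau$, for every $D$;
\item[(iii)] $q=3+\tau$, if $\phi$ is convex.
\end{itemize}
The number $\tau>0$ and the constant in \eqref{Rq} depend only on $\mu$, $\Theta$ and $M$.
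\end{thm}

By scaling, covering and interior estimates, it suffices to consider a $b$-harmonic field in
$Q=Q(0,1)$, with $0\in\partial D$ and $\|\omega\|_{2,Q}=1$. Lemma \ref{lem-pot} provides a scalar
potential $U$ in $c_0Q\cap D$. If $m=1$, then $\omega=\nabla U$, $\dv(b\nabla U)=0$, and $U=0$ on
$\partial D$. This equation involves only the symmetric part of $b$, so we may take $b$ symmetric.
If $m=2$, then $\omega=a\nabla U$ with $a=b^{-1}$, and
\begin{equation}\label{Neu}
\dv(a\nabla U)=0\ \text{ in }D,\qquad n\cdot a\nabla U=0\ \text{ on }\partial D
\end{equation}
holds weakly in $c_0Q$. In both cases we may flatten the boundary, reflect, and apply the
De Giorgi--Nash theorem. Together with interior estimates, this gives $\alpha\in(0,1)$ with
\begin{equation}\label{DG}
\|\omega\|_{2,Q(x,t)}\le Ct^{\alpha-1},\qquad|\omega(x)|\le C\delta(x)^{\alpha-1}
\qquad(x\in D\cap cQ,\ t\le c).
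\end{equation}

\begin{lemma}\label{lem-layer}
If $0<\kappa<1-2\Theta/\pi$, then $\int_{cQ\cap\{\delta<t\}}|\omega|^2\le C_\kappa t^\kappa$ for all
$t>0$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem-loc} with $\xi=0$. Put $z=\psi\omega-g_0\in Z$ and $h_1=h_0-bg_0\in H^1(\br^3)$,
so that $bz-h_1\perp Z$. The translation $Tz=z(\cdot-te_3)$ maps $Z$ into itself. So does
$(I-T)^\kappa$, which is defined by its absolutely convergent binomial series. Its Fourier
multiplier $\ell(\zeta)=(1-e^{-it\zeta_3})^\kappa$ satisfies $|\arg\ell|\le\kappa\pi/2$ and
$|\ell|\le|t\zeta_3|^\kappa$. By Plancherel's theorem,
\[
\mu\cos\Big(\Theta+\frac{\kappa\pi}2\Big)\int|\ell||\hat z|^2
\le\int bz\cdot(I-T)^\kappa z=\int h_1\cdot(I-T)^\kappa z\le Ct^\kappa .
\]
Hence $\|z-Tz\|_{L^2}^2\le4\int|\ell||\hat z|^2\le C_\kappa t^\kappa$. Finally, $Tz=0$ where
$x_3<\phi(x')+t$, and $z=\omega$ on $c_0Q/2$.
\end{proof}

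For convex $\phi$ let $\nu(E)=|\partial\phi(E)|$ be its Monge--Amp\`ere measure, where
$\partial\phi$ is the subdifferential. It is invariant under dilations of $D$, it has total mass at
most $\pi M^2$, and it is weakly continuous under locally uniform convergence of $\phi$
\cite[Chapter 1]{Gut}. The next lemma shows that solutions are almost Lipschitz where $\nu$ is
small. Its proof uses the Dirichlet case of Theorem \ref{thm-const}(i), which is proved
independently below.

\begin{lemma}\label{lem-MA}
For $0<\beta<1$ there is $k=k(\beta,\mu,M)$ with the following property. Let $\phi$ be convex,
$0\in\partial D$ and $\nu(\{|x'|<r\})\le1/k$. If $U$ solves \eqref{Neu} in $Q(0,2r)$, then
\[
\osc_{D\cap Q(0,s)}U\le k\Big(\frac sr\Big)^\beta\osc_{D\cap Q(0,r)}U\qquad\text{for }0<s\le r .
\]
\end{lemma}

\begin{proof}
Suppose that for each $k$ there is a counterexample $\phi_k,a_k,U_k$ with $r=1$. Let $s_k$ be the
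largest $s$ at which the left side is at least the right side. Then $s_k\le k^{-1/\beta}$. Dilate by
$1/s_k$, and normalize $U_k$ to vanish at $0$ and to have oscillation $1$ in $Q(0,1)$. Its
oscillation in $Q(0,R)$ is then at most $R^\beta$ for $1\le R\le1/s_k$. By the De Giorgi--Nash and
Caccioppoli estimates, a subsequence converges to a nonconstant solution $V$ of \eqref{Neu}, for a
limit matrix $a$, in the epigraph $D_\infty$ of a convex Lipschitz function $\phi_\infty$. Moreover
\begin{equation}\label{subl}
\|\nabla V\|_{2,Q(0,R)}\le CR^{\beta-1}\to0\qquad\text{as }R\to\infty .
\end{equation}

The Monge--Amp\`ere measure of $\phi_\infty$ vanishes. Hence the domain of its Legendre transform
is a convex set with empty interior, and lies in a line. It follows that $D_\infty$ is invariant
under translations in some direction $e$. For fixed $s$, the function $V(\cdot+se)-V$ is a solution
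whose mean square over $Q(0,R)$ tends to $0$, by \eqref{subl}. The local boundedness estimate shows
that it vanishes.

Thus $V$ solves a planar problem of the form \eqref{Neu}, with a constant elliptic matrix $a'$, in
the cross-section of $D_\infty$. This section is convex and has connected boundary. Write
$a'\nabla V=\nabla^\perp V^*$. The stream function $V^*$ is constant on the boundary and solves an
elliptic equation with constant coefficients. The scale-invariant gradient bound for the Dirichlet
problem in convex domains and \eqref{subl} give $\nabla V^*=0$. So $V$ is constant, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-const}]
(i) In a half-space all tangential derivatives of $U$ are $H^1$ solutions, by difference quotients.
The equation then controls $\partial_3^2U$ and its tangential derivatives in $L^2$, so $\nabla U$ is
bounded.

If $\phi$ is convex and $b$ is symmetric, a linear change of variables makes $U$ harmonic. For the
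Dirichlet condition, $|U|$ extended by zero is subharmonic and vanishes beyond each supporting
plane. Comparison in a half-ball gives $|U|\le C\delta$, and interior estimates give
$|\nabla U|\le C$. This argument applies in every dimension. For the Neumann condition we use
\cite[Theorem 1.1]{BL}: a harmonic function in a convex domain with zero Neumann data in $Q(0,4r)$
satisfies $\|\nabla U\|_{\infty,Q(0,r)}\le C\|\nabla U\|_{2,Q(0,4r)}$, where $C$ depends only on
$r^3/|D\cap Q(0,r)|$.

(ii) Decompose $D\cap cQ$ into the layers $\delta\approx2^{-j}$. By \eqref{DG} and Lemma
\ref{lem-layer},
\begin{equation}\label{sum}
\int_{cQ}|\omega|^q\le C\sum_{j\ge0}2^{j(1-\alpha)(q-2)}2^{-j\kappa}.
\end{equation}
For a suitable $\kappa$ this is finite whenever $q<2+(1-2\Theta/\pi)/(1-\alpha)$.

(iii) By (i) we may assume $m=2$. Fix $\kappa$ as in Lemma \ref{lem-layer}, then $\beta<1$ with
$2(1-\beta)<\kappa$, and then $k$ as in Lemma \ref{lem-MA}. Call $Q(x,r)$ \emph{good} if it lies in
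$D$, or if $\nu(\{y':|y'-x'|<r\})\le1/k$. On good balls \eqref{Rq} holds with $q=4$. Indeed, in the
second case Lemma \ref{lem-MA} applies at all boundary points of $Q(x,3r/4)$. After rescaling it
allows us to replace $\alpha$ by $\beta$ in \eqref{DG} and \eqref{sum}.

For $x\in D$ let $\rho(x)$ be the largest $r\le c$ such that $Q(x,r)$ is good. The function $\rho$
is positive and $1$-Lipschitz. If $\rho(x)<t\le c$, then $\delta(x)<t$ and
$\nu(\{|y'-x'|<t\})>1/k$. By Fubini's theorem the set of such $x'$ has area at most
$k\pi t^2\nu(\br^2)$. Therefore
\[
|\{x\in D:\rho(x)<t\}|\le Ct^3 .
\]
For $q\le4$ and $x\in D\cap cQ$, \eqref{DG} gives
$\|\omega\|_{q,Q(x,\rho(x)/2)}\le C\rho(x)^{\alpha-1}$. We integrate the $q$-th power in $x$. Since
$\rho$ is $1$-Lipschitz, Fubini's theorem yields
\[
\int_{cQ/2}|\omega|^q\le C\int_{D\cap cQ}\rho^{(\alpha-1)q}.
\]
The right side is finite if $q<3/(1-\alpha)$.
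\end{proof}

\begin{remark}\label{rem-pert}
Let $\phi=\phi_1+\phi_2$ with $\phi_2\in C_c^1$. The map $\Phi(x)=(x',x_3+\phi_2(x'))$ takes the
epigraph of $\phi_1$ onto $D$. Write the pull-back as $\Phi^*\omega=P(\omega\circ\Phi)$. If $\omega$
is $b$-harmonic, then $\Phi^*\omega$ is harmonic for the coefficient $P^{-T}bP^{-1}$. This
coefficient is elliptic and uniformly continuous, and it has the same angle as $b$. Apply Theorems
\ref{thm-p} and \ref{thm-inf} with $\varep=1$. Whenever Theorem \ref{thm-const} gives $R_q$ for
$\phi_1$ and the new ellipticity constant, we obtain $R_p$ in $D$ for all $p<q$. If $q=\infty$ and
$\nabla\phi_2$ is Dini continuous, we obtain $R_\infty$.
\end{remark}

\section{Proof of Theorems \ref{thm-A} and \ref{thm-B}}

Cover $\overline\Omega$ by finitely many balls $c_0Q/2$ such that $\Omega\cap Q=D\cap Q$, where $D$
is an epigraph of the assumed type or $D=\br^3$. Averaging and homogenization preserve bounds on the
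angle. Hence Theorem \ref{thm-const} and Remark \ref{rem-pert} verify the hypotheses of Theorem
\ref{thm-p}, for $B$ with $m=1$ and for $A$ with $m=2$, for every $p>2$ allowed in Theorem
\ref{thm-A}. In the setting of Theorem \ref{thm-B} they verify those of Theorem \ref{thm-inf}.

\begin{proof}[\bf Proof of Theorem \ref{thm-A}]
The Lax--Milgram theorem gives the case $p=2$, and hence uniqueness for $p>2$. Let $p>2$, and
suppose that $\|u_\varep\|_{V^q}$ is bounded by the right side of \eqref{Lp} for some $q\in[2,p]$.
The field $\nabla\times(u_\varep-f)$, extended by zero, is divergence free. By the equation,
$F-B^\varep u_\varep$ is divergence free in $\Omega$. Lemma \ref{lem-pot} gives
$v,w\in W^{1,q}(c_0Q)$, with the same bound and with $v=0$ outside $\Omega$, such that
\[
\nabla\times v=\nabla\times(u_\varep-f),\qquad\nabla\times w=F-B^\varep u_\varep
\qquad\text{in }\Omega\cap c_0Q .
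\]
Thus \eqref{dc} holds in $c_0Q$ for both of the choices
\begin{equation}\label{two}
(m,\omega,a,g,h)=(1,\,u_\varep,\,B^\varep,\,f+v,\,F),\quad
(2,\,\nabla\times u_\varep,\,A^\varep,\,\nabla\times f,\,G+w).
\end{equation}
With $q=2$, Sobolev's inequality and Theorem \ref{thm-p} bound $u_\varep$ in $V^{\min(p,6)}$. If
$p>6$, we repeat the argument with $q=6$. This proves \eqref{Lp}.

Let $p<2$. Subtracting $f$, we may assume $f=0$. The adjoint of the $L^2$ operator
$(F,G)\mapsto(u_\varep,\nabla\times u_\varep)$ is the corresponding operator for $A^T,B^T$, which is
uniformly bounded on $L^{p'}$. Duality and density give existence and \eqref{Lp}. For uniqueness,
test a $V_0^p$ solution of the homogeneous problem with the $V_0^{p'}$ solutions of the transposed
problem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-B}]
Theorem \ref{thm-A} bounds $u_\varep$ in $V^6$. Hence $v$ and $w$ are bounded in
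$W^{1,6}\subset C^{1/2}$. Apply Theorem \ref{thm-inf} to \eqref{two}, with the modulus
$\varpi(t)+\sqrt t$.
\end{proof}

\begin{remark}
In \cite{SS} the boundary datum is a tangential field on $\partial\Omega$ with a condition on its
surface divergence. For $p<\infty$ it has a bounded extension $f\in V^p(\Omega)$ by
\cite[Theorem 11.6]{MMP}. In the H\"older case, write it in each graph chart as a $1$-form in $x'$,
extend this form independently of $x_3$, and patch with a smooth partition of unity. Then $f$ and
$\nabla\times f$ are H\"older continuous. So our theorems contain those of \cite{SS}.
\end{remark}

\section{Proof of Theorem \ref{thm-C}}

We first reduce matters to \eqref{Neu}. Suppose that $\Omega$ agrees with $D$ near a boundary point
$x_0$, and that $U\in H^1$ solves \eqref{Neu} near $x_0$ with $a=A^{-1}$. By Lemma \ref{lem-pot},
$a\nabla U=\nabla\times v$, where $v\in H^1$ vanishes outside $D$. For a cutoff function $\psi$ at
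$x_0$, the field $u=\psi v\in V_0^2(\Omega)$ solves \eqref{BVP} with
\begin{equation}\label{data}
F=Bu,\qquad G=A(\nabla\psi\times v)-U\nabla\psi ,
\end{equation}
since $A\nabla\times u=\nabla(\psi U)+G$. These data lie in $L^6$. Hence \eqref{Lp} fails if
$2<p\le6$ and $\nabla U$ is not in $L^p$ in any neighborhood of $x_0$. By interpolation with $p=2$
it then fails for all larger exponents. By duality it fails for their conjugates, with $A^T$ in
place of $A$. So for (a) and (b) it suffices to find such a $U$ when $3<p\le6$ and $2<p\le6$,
respectively.

Below $J\xi=e_3\times\xi$, the polar coordinates of $x'$ are $(r,\theta)$, and
$\widetilde U(x')=U(x',\phi(x'))$ is the trace.

\begin{proof}[\bf Proof of (a)]
We find convex cones in which \eqref{Neu}, with $a=I+kJ$, has a nonzero solution that is homogeneous
of an arbitrarily small complex degree $\lambda\ne0$.

\emph{Step 1: the cone.} For $T\ge1$ let
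\[
\Psi(x')=\max_{|t|\le1}e^{Tt^2}\{x_1+2Tt(x_2-tx_1)\}
=\begin{cases}x_1e^{Tx_2^2/x_1^2}&\text{if }|x_2|<x_1,\\
e^T\{x_1+2T(|x_2|-x_1)\}&\text{otherwise.}\end{cases}
\]
This function is convex, and $\Psi=rH(\theta)$ with $H$ positive and Lipschitz. Let
$g(\theta)=\tan^2\theta$ for $|\theta|\le\pi/4$, and $g=1$ on the rest of $[-\pi,\pi]$. The functions
$g_T=T^{-1}\log H$ are uniformly Lipschitz. As $T\to\infty$ they converge to $g$ uniformly, and in
$C^2([-\frac\pi4,\frac\pi4])$. We take $\phi=s\Psi$ with $s>0$.

\emph{Step 2: reduction to a scalar equation.} For $|\lambda|<\frac12$ and $h\in H^{1/2}(S^1)$ there
is a unique harmonic function $U$ in $D$ that is homogeneous of degree $\lambda$, is locally $H^1$
away from the vertex, and has $\widetilde U=r^\lambda h$. Indeed $D\cap S^2$ lies in a hemisphere,
so its first Dirichlet eigenvalue is at least $2>|\lambda(\lambda+1)|$. Define the
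Dirichlet-to-Neumann operator $\Lambda_s(\lambda):H^{1/2}(S^1)\to H^{-1/2}(S^1)$ by
\[
\partial_nU\,d\sigma=r^{\lambda-1}\,\Lambda_s(\lambda)h\;dx' .
\]
It is holomorphic in $\lambda$. As $s\to0$ it converges in norm, locally uniformly in $\lambda$, to
the operator $\Lambda_0(\lambda)$ of the half-space. To see this, map $D\cap S^2$ onto the
hemisphere by Lipschitz maps tending to the identity. The coefficients of the variational problem
then converge in $L^\infty$.

For test functions $\chi$, the divergence theorem and density give
\[
\int_DJ\nabla U\cdot\nabla\chi=\int_{\br^2}\widetilde\chi\,
\big(\partial_1\phi\,\partial_2\widetilde U-\partial_2\phi\,\partial_1\widetilde U\big)\,dx' .
\]
If $h=H^\lambda y(\theta)$, the Jacobian on the right equals $sr^{\lambda-1}H^{1+\lambda}y'$. So $U$
solves \eqref{Neu} away from the vertex precisely when
\begin{equation}\label{pencil}
y'+(ks)^{-1}L(\lambda)y=0,\qquad L(\lambda)=H^{-1-\lambda}\Lambda_s(\lambda)H^\lambda .
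\end{equation}
Differentiation is an isomorphism between the mean-zero subspaces of $H^{1/2}$ and $H^{-1/2}$. For
large $k$ and $|\lambda|<\frac14$, a Neumann series therefore solves the mean-zero part of
\eqref{pencil}. The solution $y=1+O(1/k)$ has mean $1$ and is holomorphic in $\lambda$. The
remaining equation is $\int_{S^1}L(\lambda)y=0$. As $k\to\infty$ its left side converges uniformly
to
\[
W_s(\lambda)=\int_{S^1}H^{-1-\lambda}\,\Lambda_s(\lambda)H^\lambda\,d\theta .
\]

\emph{Step 3: zeros of $W_0$.} The hemisphere is conformal to the disc, so $\Lambda_0(0)$ is the
Dirichlet-to-Neumann operator of the disc:
\[
\Lambda_0(0)h(\theta)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{-\pi}^\pi
\frac{h(\theta)-h(\theta+t)}{\sin^2(t/2)}\,dt .
\]
Moreover $\|\Lambda_0(\lambda)h-\Lambda_0(0)h\|_\infty\le C|\lambda|\|h\|_\infty$. Indeed, let $V_0$
and $V_0+V_1$ be the two extensions of $h$, restricted to the hemisphere. Then
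$|V_0|\le\|h\|_\infty$, $V_1$ vanishes on the equator, and
$(\Delta_{S^2}+\lambda(\lambda+1))V_1=-\lambda(\lambda+1)V_0$.

Put $\lambda=z/T$, so that $H^\lambda=e^{zg_T}$. By Step 1, $\Lambda_0(0)e^{zg_T}$ is bounded in
$L^2(S^1)$ and converges to $\Lambda_0(0)e^{zg}$ uniformly on $|\theta|\le\pi/8$. The probability
densities $H^{-1}/\int H^{-1}$ tend to $0$ uniformly outside each neighborhood of $\theta=0$. Hence,
locally uniformly in $z\in\mathbb C$,
\[
\frac{W_0(z/T)}{\int H^{-1}}\longrightarrow\frac1{4\pi}\int_{-\pi}^\pi
\frac{1-e^{zg(\theta)}}{\sin^2(\theta/2)}\,d\theta=-zE(z),\qquad E(z)=\int_0^1e^{zt}w(t)\,dt .
\]
Here $w(t)=\frac1{4\pi}\int_{\{g>t\}}\sin^{-2}(\theta/2)\,d\theta$ is positive and integrable. The
function $E$ is entire of exponential type, $E(0)>0$, and $E(it)\to0$ as $t\to\pm\infty$. It is
therefore not of the form $e^{c_1+c_2z}$. By Hadamard's factorization theorem it has a zero
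$z_0\ne0$.

We now apply Hurwitz's theorem three times, choosing $T$ large, then $s$ small, then $k$ large. This
gives a solution of \eqref{pencil} with $\lambda\ne0$ close to $z_0/T$. The corresponding $U$ is in
$H^1$ near the vertex, and it solves \eqref{Neu} there because a point has zero capacity. Its
gradient is nonzero and homogeneous of degree $\lambda-1$. Given $p>3$, we have
$p(1-\operatorname{Re}\lambda)>3$ for large $T$. Then the real or the imaginary part of $\nabla U$
is not in $L^p$ near $0$. Take $\Omega=D\cap\{x_3<1\}$.
\end{proof}

\begin{proof}[\bf Proof of (b)]
Let $O\subset\br^2$ be the union of the disjoint rectangles
\[
2^{-j}\big((1,8)\times(16l+7,16l+9)\big),\qquad j\ge0,\ l\in\mathbb Z,
\]
and of their reflections in $\{x_1=0\}$. For $M\ge1$ let
$\phi(x')=-M\operatorname{dist}(x',\br^2\setminus O)$. Thus $D$ is a half-space with a pit under
each rectangle, and $-M|x_1|\le\phi\le0$. Let $a\xi=\xi+k\,e_1\times\xi$ with $k>0$. All functions
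below are $16$-periodic in $x_2$, and integrals are taken over one period.

Solve \eqref{Neu} in $\{|x_1|<20,\ \phi<x_3<20\}$, with $U=x_1$ on the top and on the two sides.
The matrix $a$ commutes with the reflection in $\{x_1=0\}$, so $U$ is odd in $x_1$. By the maximum
principle $U>0$ at interior points with $x_1>0$. There we put $w=\log(U+\sigma)$, with $0<\sigma<1$.
Let $\chi$ be Lipschitz and supported in $\{0<x_1\le9,\ x_3\le18\}$. Testing with $\chi/(U+\sigma)$,
as in Moser's argument, and integrating the antisymmetric term by parts, we get
\begin{equation}\label{log}
\int_D\chi|\nabla w|^2=\int_D\nabla w\cdot\nabla\chi+k\int\widetilde w\,\partial_2\widetilde\chi\,dx' .
\end{equation}

Let $E_j$ be the integral of $|\nabla w|^2$ over $D\cap\{1<2^jx_1<8,\ x_3<x_1\}$. Take $\chi=\psi^2$
with $\psi=\psi_1(x_1)\psi_2(x_3/x_1)$ and piecewise linear $\psi_i$. Here $\psi_1=1$ on
$[2^{-N},8]$ and $\psi_1=0$ off $[2^{-N-1},9]$, while $\psi_2=1$ on $(-\infty,1]$ and $\psi_2=0$ on
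$[2,\infty)$. Then $\widetilde\chi$ does not depend on $x_2$, and \eqref{log} gives
\begin{equation}\label{energy}
\sum_{j=0}^NE_j\le C\int_D|\nabla\psi|^2\le C(N+M),
\end{equation}
with an absolute constant $C$.

Fix a probability density $\beta_0\in C_c^\infty(4,6)$, and put
\[
\beta_j(x_1)=2^j\beta_0(2^jx_1),\qquad m_j=\frac1{16}\int\beta_j(x_1)\widetilde w\,dx' .
\]
We claim that
\begin{equation}\label{step}
|m_j-m_{j+1}|\le\big(CM^{-1/2}+C_Mk^{-1}\big)(1+E_j).
\end{equation}
Let first $j=0$ and $I(x_2)=\int(\beta_0-\beta_1)\widetilde w\,dx_1$. For $0<t<\frac12$, the section
of the pit at height $-Mt$ is the rectangle $(1+t,8-t)\times(7+t,9-t)$. Since $\beta_0-\beta_1$ has
mean zero, the trace and Poincar\'e inequalities bound $|I(7+t)|^2$ by $C$ times the integral of
$|\nabla w|^2$ over this section. Hence
\[
\int_7^{15/2}|I|^2\,dx_2\le CE_0/M .
\]
Let $\gamma$ be the periodic function with $\gamma(0)=0$ and
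$\gamma'=2\cdot1_{(7,15/2)}-\frac1{16}$ on $(0,16)$. Taking
$\chi=(\beta_0-\beta_1)(x_1)\gamma(x_2)(1-x_3^+)^+$ in \eqref{log}, we find
\[
\Big|2\int_7^{15/2}I\,dx_2-(m_0-m_1)\Big|\le C_M(1+E_0)/k .
\]
This proves \eqref{step} for $j=0$. For general $j$, dilate by $2^j$, argue in each of the resulting
$2^j$ cells of length $16$, and average. The mean energy of a dilated cell is exactly $E_j$.

By \eqref{energy} with $N=0$ and the trace and Poincar\'e inequalities, $m_0$ differs by a bounded
amount from the mean of $w$ over a fixed interior ball. So $m_0$ is bounded below independently of
$\sigma$. Given $\eta>0$, choose $M$ large and then $k$ large. By \eqref{energy} and \eqref{step},
$m_N\ge-\eta N\log2-C'$, with $C'$ independent of $N$ and $\sigma$. Jensen's inequality and
$\sigma\to0$ give
\[
\int\beta_N\widetilde U\,dx'\ge c\,2^{-\eta N}.
\]
Suppose that $\nabla U\in L^p$ in a neighborhood of the $x_2$-axis, with $p>2$. Flatten the boundary
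and apply Morrey's inequality in the planes $x_2=\text{const}$, recalling that $U=0$ for $x_1=0$.
This bounds the same integral by $C2^{-(1-2/p)N}$, which is impossible if $\eta<1-2/p$. By
periodicity and compactness, some point $x_0$ of the axis has the required property. Take for
$\Omega$ the intersection of $D$ with a bounded vertical cylinder around $x_0$.
\end{proof}

The last proof reduces the equation to an ordinary differential system, following an idea of Maz'ya
and McOwen \cite{MM}.

\begin{proof}[\bf Proof of (c)]
Affine maps preserve convexity and the form of \eqref{Neu}. We may therefore assume, in constructing
$U$, that $y_0=0$, that $a(0)=a_0=I+kJ$ with $k\ne0$, and that $|a(x)-a_0|\le\varpi(|x|)$.

\emph{Step 1: the domain.} Let $\Psi(x')=(x_1^2+\eta^2x_2^2)^{1/2}=rH(\theta)$ with $0<\eta<1$. Then
\[
P:=\avg_{S^1}(x'\otimes\nabla\Psi)=\operatorname{diag}(q_1,q_2),\qquad q_1\ge\tfrac12,\quad0<q_2\le\eta .
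\]
For $s>0$ put $\beta=-sk(q_1+q_2)/2$. On the horizontal plane consider
\[
S=sPa_0+\beta J=s\begin{pmatrix}q_1&-k(q_1-q_2)/2\\-k(q_1-q_2)/2&q_2\end{pmatrix}.
\]
Fix $\eta$ so small that $\det S<0$. Let $-\gamma<0$ be the least eigenvalue of the symmetric matrix
$S$, and let $\xi_0$ be a unit eigenvector for it. Fix $s$ so small that $H+\beta H'>0$. For small
$r$ define
\[
\phi(x')=rh(t,\theta),\qquad h=\frac st\,H(\theta-\beta\log t),\qquad t=\log\frac1r .
\]
In the polar frame, $r\nabla^2\phi$ has diagonal entries
\begin{align*}
h_{tt}-h_t&=st^{-2}(H+\beta H')+O(t^{-3}),\\
h+h_{\theta\theta}-h_t&=st^{-1}(H+H'')+O(t^{-2}),
\end{align*}
and off-diagonal entry $-h_{t\theta}=O(t^{-2})$. Since $H+H''>0$, the function $\phi$ is convex and
$C^1$ near $0$. Let $\Omega$ be the intersection of its epigraph with a small ball.

\emph{Step 2: an ordinary differential system.} Put $V(x)=U(x',x_3+\phi(x'))$, and reflect evenly in
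$x_3$. The matrix $a_0$ commutes with this reflection, and $\dv(a_0\nabla V)=\Delta V$. So
\eqref{Neu} is equivalent to
\begin{equation}\label{refl}
\Delta V+\dv(E\nabla V)=0 ,
\end{equation}
with the following bounds on $E$. On $Q_t=Q(0,e^{-t})$ we have
$|E|\le\sigma(t):=C(t^{-1}+\varpi(Ce^{-t}))$. For horizontal $\xi$,
\begin{equation}\label{Exi}
E\xi=-\operatorname{sgn}(x_3)\,(\nabla\phi\cdot a_0\xi)\,e_3+O\big(\varpi(C|x|)|\xi|\big).
\end{equation}
Let $R(t)$ be the rotation by the angle $\beta\log t$ about the $x_3$-axis. For large $t_0$, solve
\eqref{refl} in $Q_{t_0}$ with boundary values $R(t_0)\xi_0\cdot x$. The solution is even in $x_3$,
so
\[
\zeta(t)=\avg_{Q_t}\big(\nabla V+\tfrac13E\nabla V\big)
\]
is horizontal. Let $N_t$ be the Newtonian potential with $\Delta N_t=1_{Q_t}/|Q_t|$. The functions
$\partial_i(N_t-N_{t'})$ are Lipschitz and vanish outside the larger ball. Testing \eqref{refl} with
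them gives, with $\hat x=x/|x|$,
\begin{equation}\label{ode}
\zeta'(t)=\avg_{\partial Q_t}(3\hat x\otimes\hat x-I)E\nabla V\qquad\text{for a.e. }t>t_0 .
\end{equation}

Let $t_j=t_0+jL$, $\sigma_j=\sigma(t_j)$ and $X_j=\|\nabla V-\zeta(t_j)\|_{2,Q_{t_j}}$. Comparison of
$V$ with its harmonic replacement in $Q_{t_j}$, and \eqref{ode}, give
\begin{align*}
X_{j+1}&\le Ce^{-L}X_j+C_L\sigma_j(|\zeta(t_j)|+X_j),\\
|\zeta(t)-\zeta(t_j)|&\le C_L\sigma_j(|\zeta(t_j)|+X_j)\qquad(t_j\le t\le t_{j+1}).
\end{align*}
Also $X_0+|\zeta(t_0)-R(t_0)\xi_0|\le C\sigma_0$. Fix $L$ with $Ce^{-L}\le\frac14$. If $t_0$ is
large, induction shows that $\zeta$ never vanishes, and that $\rho_j=X_j/|\zeta(t_j)|$ satisfies
$\rho_{j+1}\le\frac12\rho_j+C\sigma_j\le1$. In particular $\sum\rho_j^2\le C\sum\sigma_j^2$.

Replacing $\nabla V$ by $\zeta(t)$ in \eqref{ode} produces an error whose integral over
$[t_j,t_{j+1}]$ is at most $C\sigma_j(\rho_j+\sigma_j)|\zeta(t_j)|$. On $\partial Q_t$ we have
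\[
\nabla\phi(x')=\frac st\,R\nabla\Psi(R^{-1}x')+O\Big(t^{-2}\Big(1+\log\frac{|x|}{|x'|}\Big)\Big),
\qquad R=R(t).
\]
Insert this and \eqref{Exi} in \eqref{ode}. Since
$3\avg_{S^2}(|x_3|\,x'\otimes\nabla\Psi)=P$, we obtain
\[
\zeta'=-\frac st\,RPR^{-1}a_0\zeta+O(\ell(t)|\zeta|),
\]
where
\[
\int_{t_0}^\infty\ell\le C\sum_j\sigma_j^2+C\int_{t_0}^\infty\big(t^{-2}+\varpi(Ce^{-t})\big)dt
\longrightarrow0\qquad\text{as }t_0\to\infty .
\]

\emph{Step 3: growth.} The function $Y=(t/t_0)^{-\gamma}R^{-1}\zeta$ satisfies
\[
Y'=-t^{-1}(S+\gamma)Y+O(\ell|Y|).
\]
Here $S+\gamma\ge0$ and $(S+\gamma)\xi_0=0$. For large $t_0$, Gronwall's inequality gives $|Y|\le2$,
and then $Y\cdot\xi_0\ge\frac12$, for all $t\ge t_0$. Thus $|\zeta(t)|\ge\frac12(t/t_0)^\gamma$, and
$\nabla U$ is unbounded near $0$.

On the other hand, $\nabla U\in L^6$ near $0$ by Theorem \ref{thm-p} and Remark \ref{rem-pert},
because $\phi$ is $C^1$. Hence $U$ and $v$ in \eqref{data} are H\"older continuous, and $F,G$ have
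the asserted regularity.
\end{proof}

\begin{remark}\label{rem-classical}
We recall the classical example for $A=B=I$; compare \cite{JK}. In $D=\{x_3>-M|x'|\}$ there is a
positive harmonic function $U$ that vanishes on $\partial D$ and is homogeneous of degree
$\lambda(M)>0$, with $\lambda(M)\to0$ as $M\to\infty$. By Lemma \ref{lem-pot},
$\nabla U=\nabla\times w$ near $0$ with $w\in H^1$. Then $u=\nabla(\psi U)$ solves \eqref{BVP} with
the $L^6$ data $F=U\nabla\psi-\nabla\psi\times w$ and $G=\psi w$. But $u\notin L^p$ if
$p(1-\lambda)\ge3$.
\end{remark}

\end{document}
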